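# Onset of Stripe Instabilities in Hyperscaling Violating Geometries beyond the Probe Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an axion term $c\,aF\tilde F$ destabilizes a charged black brane that is AdS$_4$ in the UV and violates hyperscaling in the IR. The graviton fluctuation is kept throughout. We derive an exact variational formula for the critical coupling $c_{\min}(T)$. We then prove that $c_{\min}\to0$ as $T\to0$ if and only if $f\sqrt Y$ vanishes in the IR, where $f$ and $Y$ are the gauge and axion kinetic functions. In that case $c_{\min}$ follows a power law, which for a canonical axion is $T^{(\theta-4)/z}$. For a marginal coupling we find the exact IR onset, $c^2=4(4-\theta)/(z-1)$, on a two-parameter region of exponents. Where this region meets $z=\infty$, the onset lies strictly below the Breitenlohner–Freedman value. On the full Gubser–Rocha geometry with a marginal coupling, the instability occurs at some temperature if and only if $|c|>2$.

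## I. Introduction

In holography, the low energy behavior of matter at finite density is encoded in the near horizon region of a charged black brane. When a dilaton runs, this region is typically a scaling geometry with a dynamical exponent $z$ and a hyperscaling violation exponent $\theta$ [1–4]. Such geometries have no entropy at zero temperature, which makes them attractive candidates for ground states, provided that they are stable.

One threat to their stability is the formation of stripes, driven by a Chern–Simons or axion term [5, 6]. For an AdS$_2$ throat this is diagnosed by the Breitenlohner–Freedman (BF) bound. At finite $z$ the momentum scales with the radius, and that test is not available.

Iizuka and Maeda [7] studied the problem directly on hyperscaling violating backgrounds. In the probe limit, they proposed inequalities under which the axion term is enhanced at low temperature. They also found a BF-type onset on a one-parameter family with $z=\infty$, and computed $c_{\min}(T)$ numerically in two examples. They left open whether $c_{\min}$ reaches zero at $T=0$, and they treated the graviton only through a matrix evaluated at the horizon.

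Related work has followed other routes. Refs. [8] complete the geometry by an AdS$_2$ region and apply the BF bound there. At $z=\infty$, the transverse fluctuations were solved without an axion in [9], and with a five-dimensional Chern–Simons term in [10]. Analytic criteria for superfluid instabilities of scaling geometries appear in [11]. The coupled graviton, photon and axion equations for asymptotically flat dilaton black holes were derived in [12]. To our knowledge, neither the low temperature limit of $c_{\min}$ nor an exact onset at finite $z$ has been obtained.

Let $f\sqrt Y\propto r^s$ in the IR, $r\to0$. Our results, all with the graviton included, are the following.

1. On any regular brane, a growing stripe mode exists if and only if $|c|>c_{\min}$, where $c_{\min}$ is given by eq. (13). It is strictly larger than its probe value.
2. As $T\to0$, $c_{\min}\to0$ if and only if $s>0$. It then scales as $r_h^s$, where $r_h$ is the horizon radius, eq. (25). The finite temperature criterion of [7] is neither necessary nor sufficient for this.
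3. For $s=0$, the IR onset is given exactly by eq. (29) on a two-parameter region, and by eq. (31) on the remaining part of the $z=\infty$ family. For the Gubser–Rocha brane we obtain the exact threshold of the full geometry, eq. (33).

In §II we describe the backgrounds. In §III we derive the perturbation equations and the variational formula. The low temperature limit is taken in §IV, and the marginal case is treated in §V. We conclude in §VI.

## II. Einstein–Maxwell–dilaton–axion system

### A. The set-up

We use the action and conventions of [7],

$$
S=\int d^4x\sqrt{-g}\left(R-2(\nabla\phi)^2-2Y(\nabla a)^2-V(\phi)-fF^2-c\,aF_{\mu\nu}\tilde F^{\mu\nu}\right),\tag{1}
$$

with $f=e^{2\alpha\phi}$ and $Y=e^{2\xi\phi}$. The potential has an AdS$_4$ extremum at $\phi=0$ and behaves as $V_0e^{2\delta\phi}$ in the IR, with $V_0<0$. The example used in [7] is $V=2V_0\cosh2\delta\phi$.

The backgrounds have $a=0$ and

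$$
ds^2=-Udt^2+\frac{dr^2}{U}+b^2(dx^2+dy^2),\qquad F_{tr}=E\equiv\frac{Q}{b^2f}.\tag{2}
$$

They obey

$$
\begin{aligned}
&b''=-b\,\phi'^2, && \big(b^4(U/b^2)'\big)'=4QE,\\
&\big(U(b^2)'\big)'=-b^2V-2QE,\qquad && 4(Ub^2\phi')'=b^2V_\phi-4\alpha QE .
\end{aligned}\tag{3}
$$

A *regular brane* has a smooth nondegenerate horizon at $r=r_h$, and $U\propto r^2$, $b\propto r$, $\phi\to0$ at infinity. Without loss of generality we take $Q>0$ and $c\ge0$.

### B. Background solutions

For the exponential potential there is an exact solution [2, 3], which we call the *scaling brane*:

$$
U=C_a^2r^{2\gamma}h,\qquad b=r^\beta,\qquad\phi=k\log r,\qquad h=1-(r_h/r)^n .\tag{4}
$$

With $D=4+(\alpha+\delta)^2$, its exponents are

$$
\beta=\frac{(\alpha+\delta)^2}{D},\qquad\gamma=1-\frac{2\delta(\alpha+\delta)}{D},\qquad k=-\frac{2(\alpha+\delta)}{D}.
$$

As in [7], we require $0<\beta<\gamma$ and $\gamma>1/2$. We abbreviate

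$$
n=2\gamma+2\beta-1,\qquad m=2\gamma-2\beta,\qquad w=2\gamma+6\beta-3,\qquad s=(2\alpha+\xi)k .\tag{5}
$$

Then

$$
\alpha k=1-\gamma-2\beta,\qquad E=Qr^{n-1},\qquad4Q^2=mnC_a^2,\qquad T=\frac{nC_a^2}{4\pi}r_h^{2\gamma-1}.\tag{6}
$$

The usual exponents are $z=(1-2\gamma)/(1-\gamma-\beta)$ and $\theta=2(1-\gamma)/(1-\gamma-\beta)$, so that the entropy density scales as $T^{(2-\theta)/z}$. This $\theta$ is half of the one used in [7].

The full geometries are small-temperature deformations of a $T=0$ solution $(U_0,b_0,\phi_0)$. This solution approaches (4) with $h=1$ as $r\to0$, and AdS$_4$ as $r\to\infty$. Precisely, we consider a family of regular branes such that

$$
\frac{U}{hU_0}\to1,\qquad\frac{b}{b_0}\to1,\qquad\phi-\phi_0\to0\qquad\text{as }r_h\to0,\ \text{uniformly in }r>r_h .\tag{7}
$$

We hold $Q$ fixed by the normalization of $x$ and $y$. Eq. (7) defines the class of backgrounds for our low temperature statements. Interpolating solutions were constructed numerically in [3, 7], and §V C gives an explicit family obeying (7). The results of §III do not use (7).

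## III. Perturbation analysis beyond the probe limit

### A. Perturbation equations

Take the momentum $q>0$ along $x$. The fluctuations that are odd under $y\to-y$ are $\delta g_{\mu y}=b^2B_\mu$ with $\mu=t,r,x$, together with $\delta A_y=\chi$ and $a$. They decouple from the even fluctuations, whose equations do not contain $c$. Throughout, stability refers to this odd sector.

Replace $dy$ by $dy+B$ in the metric and set $G=dB$. The Kaluza–Klein formula shifts $R$ by $-\frac14b^2G^2$. The field strength becomes

$$
F=(E\,dt\wedge dr-d\chi\wedge B)+d\chi\wedge(dy+B).
$$

After one integration by parts, the quadratic Lagrangian is

$$
\begin{aligned}
\mathcal L={}&\tfrac12b^4G_{tr}^2+\frac{b^2}{2U}G_{tx}^2-\tfrac12b^2UG_{rx}^2+4Q\chi G_{tr}\\
&-2f(\nabla\chi)^2-2Yb^2(\nabla a)^2+4cE\,a\,\partial_x\chi .
\end{aligned}
$$

For $q\neq0$, the three equations for $B$ are equivalent to the existence of a gauge invariant field $\psi$ with

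$$
b^4G_{tr}+4Q\chi=2\partial_x\psi,\qquad b^2G_{tx}=-2U\partial_r\psi,\qquad b^2UG_{rx}=-2\partial_t\psi .\tag{8}
$$

The identity $dG=0$ becomes the equation for $\psi$. Conversely, a solution for $\psi$ determines $B$ in the gauge $B_x=0$. An analogous variable was used for AdS$_2$ in [6].

We write the three fields as $(-\psi\cos qx,\ \chi\sin qx,\ a\cos qx)\,e^{-i\omega t}$ and obtain

$$
\begin{aligned}
-\Big(\frac{U\psi'}{b^2}\Big)'+\frac{q(q\psi-2Q\chi)}{b^4}&=\frac{\omega^2\psi}{Ub^2},\\
-(Uf\chi')'+\frac{q^2f}{b^2}\chi-\frac{2Q(q\psi-2Q\chi)}{b^4}-cqEa&=\frac{\omega^2f\chi}{U},\\
-(UYb^2a')'+q^2Ya-cqE\chi&=\frac{\omega^2Yb^2a}{U}.
\end{aligned}\tag{9}
$$

For $v=(\psi,\chi,a)$, this is the eigenvalue problem of the quadratic form $P-cK$, where

$$
\begin{aligned}
P&=\int dr\Big[\frac{U\psi'^2}{b^2}+\frac{(q\psi-2Q\chi)^2}{b^4}+Uf\chi'^2+\frac{q^2f\chi^2}{b^2}+UYb^2a'^2+q^2Ya^2\Big],\\
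K&=2q\int dr\,E\,a\chi .
\end{aligned}\tag{10}
$$

The norm is $\|v\|^2=\int dr\,(\psi^2/b^2+f\chi^2+Yb^2a^2)/U$. The probe equations of [7] follow on deleting the first two terms of $P$.

Let $\mathcal D$ be the space of triples with finite $P$ and with $\chi,a\to0$ at infinity. Finiteness of $P$ excludes the behavior $\psi\propto r$, which by (8) would be a source for the boundary metric. Thus $\mathcal D$ imposes the absence of all three sources.

### B. Variational formula for the onset

We shall use three standard facts about one-dimensional integrals.

*Cutoffs.* Suppose that $\int^\infty r^pu'^2$ and $\int^\infty Mu^2$ are finite, with $M\ge0$. If $p>1$, suppose also that $u\to0$. Then $u$ can be approximated in both integrals by functions that vanish at large $r$. For $p>1$, use $\mathrm{sgn}(u)\max(|u|-\epsilon,0)$. For $p\le1$, first truncate $u$ at a large height, and then multiply by a cutoff that is linear in $\log r$ over a long interval. A cutoff in $\log(r-r_h)$ works in the same way at the horizon. In particular, compactly supported triples are dense in $\mathcal D$.

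*Hardy's inequality.* Under the same assumptions, $\int^\infty r^{p-2}u^2$ is finite if $p\ne1$.

*Ground state substitution.* For $W\ge0$, $u_0>0$ and compactly supported $u$,

$$
\int Wu'^2=\int Wu_0^2\,\big[(u/u_0)'\big]^2-\int\frac{(Wu_0')'}{u_0}\,u^2 .\tag{11}
$$

On $\mathcal D$, the Cauchy–Schwarz inequality gives

$$
\chi(r)^2\le P\int_r^\infty\frac{dr}{Uf},\qquad a(r)^2\le P\int_r^\infty\frac{dr}{UYb^2}.\tag{12}
$$

These bounds grow only logarithmically at the horizon, so $|K|\le\text{const}\cdot qP$. The $q^2\chi^2$ and $q^2a^2$ terms of $P$ also give $|K|\le\text{const}\cdot P/q$. We may therefore define

$$
\boxed{\;c(q)=\inf_{v\in\mathcal D}\frac{P}{|K|},\qquad c_{\min}=\min_{q>0}c(q).\;}\tag{13}
$$

The function $c(q)$ is continuous, since in terms of $(q\psi,\chi,a)$ each term in (10) depends on $q$ through a power. It diverges at $q\to0$ and $q\to\infty$, so the minimum over $q$ exists. We now show that $c(q)$ is the exact onset.

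**For $c\le c(q)$ there is no growing mode.** An ingoing mode with $\mathrm{Im}\,\omega>0$ vanishes at the horizon as a positive power of $r-r_h$. Contracting (9) with $\bar v$ gives $\omega^2\|v\|^2=P-cK\ge0$. This is incompatible with $\mathrm{Im}\,\omega>0$.

**For $c>c(q)$ there is a growing mode.** The form $P-cK$ is negative on some compactly supported triple. In the tortoise coordinate, $K$ is a bounded matrix potential with entry $qEU/(b\sqrt{fY})$, which vanishes at both ends. By Weyl's theorem [13], the essential spectrum is that of $P$, and lies in $[0,\infty)$. The min-max principle then gives an eigenvalue $\omega^2=-\Gamma^2<0$. At the horizon, normalizability selects the exponent $(r-r_h)^{\Gamma/4\pi T}$. Hence $e^{\Gamma t}v$ is regular on the future horizon.

**For $c=c(q)$ there is a static zero mode.** A sequence with $P=1$ and $K\to1/c(q)$ has a subsequence that converges weakly and locally uniformly. By (12) and dominated convergence, $K$ converges to its value on the limit. The limit is therefore a minimizer, and it solves (9) with $\omega=0$.

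The first two terms of $P$ are nonnegative, and on $\mathcal D$ they vanish together only if $\chi=0$. Evaluating them on the minimizer shows that **the graviton strictly raises $c(q)$ above its probe value**.

### C. A lower bound on the onset

Let $\Phi(r)=\int_{r_h}^rE\,dr$. By (12), an integration by parts produces no boundary term, so

$$
K=-2q\int dr\,\Phi\,(a'\chi+a\chi').\tag{14}
$$

Define $\mu=\Phi/\sqrt{UfY}$. Then, pointwise,

$$
2q\Phi|a'\chi|\le\mu\Big(UYb^2a'^2+\frac{q^2f\chi^2}{b^2}\Big),\qquad
2q\Phi|a\chi'|\le\mu\big(Uf\chi'^2+q^2Ya^2\big).\tag{15}
$$

Thus any radial interval contributes at most $P\sup\mu$ to (14), with the supremum taken over that interval. This estimate is uniform in $q$. In particular,

$$
c_{\min}\ge\inf_r\frac{\sqrt{UfY}}{\Phi}.\tag{16}
$$

For $V=2V_0\cosh2\delta\phi$ with $|\alpha\delta|\le1$, this can be made explicit without knowing the solution. Put $Z=b^2f\,(U/f)'$, which is positive at the horizon. Eqs. (3) give

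$$
Z'=2(1+\alpha^2)QE+b^2|V|\,(1+\alpha\delta\tanh2\delta\phi).
$$

Since $b$ is concave and unbounded, $b'>0$. The third equation in (3) then gives $\int_{r_h}^rb^2|V|\ge2Q\Phi$. Hence $Z\ge2(2+\alpha^2-|\alpha\delta|)Q\Phi$. Integrating $(U/f)'=Z\Phi'/Q$ gives $U/f\ge(2+\alpha^2-|\alpha\delta|)\Phi^2$. Every regular brane of this model therefore satisfies

$$
c_{\min}^2\ge(2+\alpha^2-|\alpha\delta|)\,\inf_rf^2Y .\tag{17}
$$

So the effective coupling is $c/(f\sqrt Y)$, which behaves as $c\,r^{-s}$ in the IR. We call it relevant, marginal or irrelevant for $s>0$, $s=0$ or $s<0$.

## IV. Low temperature analysis and instability criteria

From now on $K$ is understood in the form (14), and $C$ denotes positive constants independent of $r_h$.

### A. The onset on the scaling brane

Let $s\ge0$. Consider (4) with $r_h=1$, and call its radial coordinate $\rho$. The gradient weights of $\psi$, $\chi$ and $a$ in $P$ behave at large $\rho$ as $\rho^m$, $\rho^{p_\chi}$ and $\rho^{p_a}$, where

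$$
p_\chi=2-4\beta,\qquad p_a=2\gamma+2\beta+2\xi k,\qquad \xi k=s+2\gamma+4\beta-2 .\tag{18}
$$

We also have

$$
\frac f{b^2}=\rho^{-1-w},\qquad\mu^2=\frac{m}{4n}\,\rho^{-2s}h .\tag{19}
$$

Call a triple *admissible* if $P$ is finite, $\chi\to0$ when $p_\chi>1$, and $a\to0$ when $p_a>1$. Call it a *test triple* if, in addition, $\chi=a=0$ and $\psi$ is constant at large $\rho$. We define the IR onset by

$$
\lambda_*=\inf_{q>0}\ \inf_{\text{test triples}}\frac P{|K|}.\tag{20}
$$

This number is finite and depends only on $\alpha$, $\delta$ and $\xi$. Maximizing $\mu$ in (19) shows that it is positive:

$$
\lambda_*^2\ge\frac{4n}{m}\,\frac{(1+\nu)^{1+\nu}}{\nu^\nu},\qquad\nu=\frac{2s}n .\tag{21}
$$

We refer to the parameters with $\beta=1/4$ and $\gamma>3/4$ as the *exceptional segment*. Away from it, **every admissible triple obeys $|K|\le P/\lambda_*$**.

To see this, note first that $\int\chi^2/b^4$ is finite. For $\beta\ne1/4$ this is Hardy's inequality. For $\beta=1/4$ and $\gamma\le3/4$ it follows from $b^{-4}\le f/b^2$. Hence $\int\psi^2/b^4$ is finite too, and the three fields can be cut off separately. If $m>1$ we apply the cutoff to $\psi-\psi(\infty)$, noting that $\psi(\infty)$ can be nonzero only when $\int d\rho/b^4<\infty$. This approximates the triple in $P$ by test triples, and $K$ converges by (15).

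We need one consequence. Let $\beta>1/4$ and $w>0$, so that $p_\chi<1<p_a$. The triple $(2Q/q^2,\ 1/q,\ a)$ is then admissible for any $a$ of finite energy that vanishes at large $\rho$. As $q\to0$,

$$
P\to\int\frac f{b^2}+\int UYb^2a'^2,\qquad K=-2\int\Phi a' .
$$

Let $a$ approximate a multiple of the decaying solution of $a'=-\Phi/(UYb^2)$, and optimize the multiple. This gives

$$
\lambda_*^{-2}\ge\langle\mu^2\rangle\equiv\frac{\int d\rho\,\mu^2f/b^2}{\int d\rho\,f/b^2}\qquad(\beta>1/4,\ w>0).\tag{22}
$$

### B. Relevant coupling

We return to the full geometry and rescale:

$$
r=r_h\rho,\qquad q=r_h^{\gamma+\beta-1}\hat q,\qquad(\psi,\chi,a)=\Big(r_h^{\frac{1-m}2}\hat\psi,\ r_h^{\frac{1-p_\chi}2}\hat\chi,\ r_h^{\frac{1-p_a}2}\hat a\Big).
$$

On the scaling brane, (6) shows that this leaves $P$ invariant and gives $K=r_h^{-s}\hat K$. By (7), the ratios of the rescaled coefficients of the full geometry to those of §IV A tend to one, uniformly on bounded ranges of $\rho$.

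**Upper bound.** Every test triple defines an element of $\mathcal D$, and its $P$ and $\hat K$ converge to their values on the scaling brane. A constant tail of $\psi$ is handled by dominated convergence, since $b\ge r^\beta/C$. Therefore

$$
\limsup_{r_h\to0}\ r_h^{-s}c_{\min}\le\lambda_*\qquad(s\ge0).\tag{23}
$$

**Lower bound.** Now let $s>0$. By (7), for $r\le1$ we have $\Phi\le Cr^nh$ and $\sqrt{UfY}\ge r^{n+s}h^{1/2}/C$. For $r\ge1$ we have $\mu\le C/r$. Together with (12), this gives

$$
\begin{aligned}
r_h^s\mu&\le Ch^{1/2}\max(\rho^{-s},r_h^s),\\
\hat\chi^2&\le CP\,\big(\rho^{1-p_\chi}+r_h^{p_\chi-1}\big)\qquad(\rho\ge2,\ p_\chi>1).
\end{aligned}\tag{24}
$$

The second estimate also holds for $\hat a$, with $p_a$ in place of $p_\chi$. The first estimate and (16) already show that $c_{\min}\ge r_h^s/C$. With (23), this fixes the exponent for all $s>0$.

To find the coefficient, we stay off the exceptional segment. Take any sequence $r_h\to0$ along which $r_h^s/c_{\min}$ has a limit $\kappa$. Normalize the critical zero modes by $P=1$, so that $\hat K\to\kappa$. We must show that $\kappa\le1/\lambda_*$.

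By (15) and (24), the region outside a sufficiently large compact interval of $(1,\infty)$ contributes arbitrarily little to $\hat K$. After passing to a subsequence, there are three cases.

*(a) $\hat q\to\infty$.* Let $\zeta$ be a compactly supported cutoff equal to one on that interval. Up to the small error,

$$
\hat K=2\hat q\int(\zeta\Phi)'\,\hat a\hat\chi=O(1/\hat q),
$$

because $\hat q\hat\chi$ and $\hat q\hat a$ are locally bounded in $L^2$. So $\kappa=0$.

*(b) $\hat q$ has a finite nonzero limit.* A subsequence of the modes converges weakly in $H^1$, and uniformly, on compact intervals. The limit has $P\le1$ by lower semicontinuity, and it has $K=\kappa$. It is admissible by (24). So $\kappa\le1/\lambda_*$.

*(c) $\hat q\to0$.* The functions $\hat q\hat\chi$ and $\hat q\hat a$ are locally bounded in $L^2$, and their derivatives tend to zero. Along a subsequence they converge to constants $X$ and $A$, while $\hat\chi'$ and $\hat a'$ converge weakly to functions $\chi'$ and $a'$. Hence

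$$
\kappa=-2\int\Phi\,(Xa'+A\chi'),\qquad\int\Big(Uf\chi'^2+UYb^2a'^2+X^2\frac f{b^2}+A^2Y\Big)\le1 .
$$

If $X=A=0$, then $\kappa=0$.

Suppose that $X\ne0$. Then $w>0$, and (24) forces $p_\chi\le1$. Off the exceptional segment this means $\beta>1/4$. By (18) we have $\xi k>0$, so $\int Y=\infty$ and $A=0$. The Cauchy–Schwarz inequality and (22) now give $\kappa\le\langle\mu^2\rangle^{1/2}\le1/\lambda_*$.

Suppose that $A\ne0$. Then $2\xi k<-1$, so $4\gamma+8\beta<3$. It follows that $p_\chi>1$, $p_a<1$ and $X=0$. By (24), $\hat\chi$ converges locally to a function $\chi$ that vanishes at infinity. The function $\hat q\hat\psi$ is then locally bounded and converges to a constant. This constant is zero, because $\int\chi^2/b^4$ is finite while $\int d\rho/b^4$ is not. Therefore

$$
\kappa=-2A\int\Phi\chi',\qquad\int\Big(Uf\chi'^2+\frac{4Q^2\chi^2}{b^4}+A^2Y\Big)\le1 .
$$

These two expressions are the limits of $K$ and $P$ on the admissible triples $(0,\tilde\chi,A/q)$. Here we first send $q\to0$, and then let $\tilde\chi\to\chi$ through functions that vanish at large $\rho$. Again $\kappa\le1/\lambda_*$.

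This covers all cases. For $s>0$ we have proved

$$
\boxed{\;c_{\min}(T)=\big(\lambda_*+o(1)\big)\,r_h^{\,s}=\big(\lambda_*+o(1)\big)\Big(\frac{4\pi T}{nC_a^2}\Big)^{\frac{(2\alpha+\xi)k}{2\gamma-1}}.\;}\tag{25}
$$

On the exceptional segment, $c_{\min}/r_h^s$ still lies between two positive constants.

Thus **any nonzero relevant coupling makes the brane unstable at low enough temperature**. Inverting (25), the critical temperature on this family behaves at small $c$ as

$$
T_c\simeq\frac{nC_a^2}{4\pi}\Big(\frac c{\lambda_*}\Big)^{(2\gamma-1)/s}.\tag{26}
$$

For $\xi=0$, the exponent in (25) equals $(\theta-4)/z$. If also $\beta<1/4$, then $X=A=0$ in case (c), and (23) leaves only case (b). The critical momentum is then bounded above and below by multiples of $T^{1/z}$.

### C. Marginal and irrelevant couplings

For $s\le0$, the estimates preceding (24) give $\mu\le C\min(r^{|s|},1/r)$. By (16), $c_{\min}$ stays above a positive constant. Hence

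$$
\boxed{\;\lim_{T\to0}c_{\min}(T)=0\iff(2\alpha+\xi)k>0.\;}\tag{27}
$$

For $s<0$, $c_{\min}$ has a finite positive limit $c_0$. It is the infimum of $P/|K|$ on the $T=0$ solution, over $q>0$ and over triples with finite $P$ and $\chi,a\to0$ at infinity.

Indeed, restricting such a triple to $r>r_h$ gives $\limsup c_{\min}\le c_0$ by dominated convergence. For the opposite inequality we repeat (a)–(c) without rescaling. This is possible because $\mu$ is now uniformly small at both ends. Eq. (12) forces $X=A=0$, so only case (b) survives, and it gives $\liminf c_{\min}\ge c_0$.

### D. Comparison with the probe limit analysis

By (6), the finite temperature criterion of [7], $\beta+3\alpha k+\xi k>0$, reads $s>\gamma+\beta-1$. It is not sufficient for $c_{\min}\to0$ when $\gamma+\beta<1$, and not necessary when $\gamma+\beta>1$. The pair of zero temperature conditions in [7] reads $s>|1-\gamma-\beta|$. It is sufficient, but for finite $z$ it is not necessary.

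For example, take $\xi=0$, $\delta>0$ and $\alpha>-\delta$. The two criteria of [7] give $\alpha<\delta/5$ and $\alpha<-\delta/3$. The exact condition is $\alpha<0$.

Our proofs also apply in the probe limit, with the $\psi$ terms deleted and $\lambda_*$ changed accordingly. We can therefore test them against the published data. Case I of [7] has $\alpha=-0.33$, $\delta=0.55$, $\xi=0$ and $V_0=-1$. This gives $s=0.0717$, and (25) predicts $c_{\min}\propto T^{0.0815}$. The first two rows below are the values quoted in Fig. 4 of [7], and the third follows from (6).

| $T$ | $2.05\times10^{-4}$ | $2.69\times10^{-5}$ | $2.07\times10^{-6}$ | $6.08\times10^{-7}$ |
|---|---|---|---|---|
| $c_{\min}$ | 1.3 | 1.1 | 0.9 | 0.8 |
| $c_{\min}/r_h^s$ | 2.12 | 2.12 | 2.14 | 2.10 |

The ratio is constant to the accuracy of the data, and it respects the bound $1.76$ from (21). The logarithm fitted in [7] is thus an approximation to a small power.

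Case II of [7] has $s\approx-0.26$. There $c_{\min}$ was found to be nearly independent of $T$, without a clear explanation. This is the behavior derived in §IV C.

## V. Analytical onset for marginal coupling

We now set $\xi=-2\alpha$, so that $Y=f^{-2}$ and $s=0$. By (23), every full geometry obeying (7) is unstable at low temperature when $c>\lambda_*$.

### A. A two-parameter family

Apply (11) to the axion with $u_0=f^2$. Since $Y(f^2)'=4\alpha\phi'$, the dilaton equation in (3) gives

$$
\int UYb^2a'^2\ge\Lambda\int\frac{E^2b^2}{f}a^2,\qquad\Lambda=\inf_r\Big(4\alpha^2-\frac{\alpha\,b^4fV_\phi}{Q^2}\Big).
$$

If $\Lambda>0$, it follows that

$$
|K|\le2\Big(\int\frac{E^2b^2}fa^2\Big)^{1/2}\Big(\int\frac{q^2f}{b^2}\chi^2\Big)^{1/2}\le\frac P{\sqrt\Lambda}.\tag{28}
$$

So $c_{\min}^2\ge\Lambda$ on any regular brane, and $\lambda_*^2\ge\Lambda$ on the scaling brane.

On the scaling brane, $f^2=\rho^{-(w+n)}$ and $UYb^2(f^2)'=-(w+n)C_a^2(\rho^n-1)$. The expression defining $\Lambda$ is then constant, and equal to $4(w+n)/m$.

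On the other hand, for $w>0$ eq. (19) gives

$$
\langle\mu^2\rangle=\frac m{4n}\Big(1-\frac w{w+n}\Big)=\frac{m}{4(w+n)}.
$$

The bounds (22) and (28) therefore coincide, and

$$
\boxed{\;\lambda_*^2=\frac{8\alpha(\alpha+\delta)}{2-\delta(\alpha+\delta)}=\frac{4(4-\theta)}{z-1}\qquad\Big(\beta>\tfrac14,\ \ \gamma+3\beta>\tfrac32\Big).\;}\tag{29}
$$

For $z>1$ the two conditions reduce to $z+\theta<4$. The onset is approached at wavelengths long compared with $T^{-1/z}$.

As a check, at $\delta=0$ eq. (29) gives $\lambda_*=2|\alpha|$. This is the coupling at which $ca+if$ transforms under an $SL(2,\mathbb R)$ duality (cf. [14]). An infinitesimal duality rotation generates a uniform magnetic field together with $\delta a\propto f^2$, which is exactly our long wavelength mode.

### B. The family with $z=\infty$

The one-parameter family of [7] has $\alpha=\delta$ and $\alpha^2<1$. Here $n=1$, $\beta=\alpha^2/(1+\alpha^2)$ and $w=4\beta-1$. Since $\lambda_*$ does not depend on $C_a$, we set $C_a=1$. With $u=1-4\beta$ we then have $4Q^2=1+u$.

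Put $j=u/2$ and $j_a=1-u/2$, and define $\Psi=(\rho^j\psi,\ \rho^j\chi,\ \rho^{j_a}a)$. If $h$ is replaced by one, then for compactly supported fields

$$
P-cK=\int\frac{d\rho}\rho\Big(|\rho\Psi'|^2+\Psi^TM\Psi\Big),
$$

where

$$
M=\begin{pmatrix}j^2+q^2&-2Qq&0\\-2Qq&j^2+q^2+4Q^2&-cQq\\0&-cQq&j_a^2+q^2\end{pmatrix}.\tag{30}
$$

The upper $2\times2$ block reproduces the transverse exponents of [9]. The BF onset $c_{BF}$ is the coupling above which $M$ has a negative eigenvalue for some $q$. Above it, a slowly varying multiple of the corresponding eigenvector makes $P-cK$ negative. Restoring $h\le1$ only lowers $P$, so $\lambda_*\le c_{BF}$.

**The range $\alpha^2\le1/3$.** Here both $j$ and $j_a$ lie in $[0,1]$. For $\ell$ in this interval, (11) with $u_0=\rho^{-\ell}$ gives

$$
\int\rho^{2\ell}(\rho-1)\,g'^2\ge\int\big[\ell^2\rho^{2\ell-1}+\ell(1-\ell)\rho^{2\ell-2}\big]g^2\ge\ell^2\int\rho^{2\ell-1}g^2 .
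$$

Applying this to the three fields shows that $P-cK\ge\int\Psi^TM\Psi\,d\rho/\rho$ at finite temperature. Hence $\lambda_*=c_{BF}$.

The upper block of $M$ is positive, so the onset is fixed by $\det M=0$. With $x=4q^2$, this condition is

$$
c^2=\frac{\big[x+(2-u)^2\big]\big[(x+u^2)^2+4(1+u)u^2\big]}{(1+u)\,x\,(x+u^2)}.
$$

Subtracting 4 leaves a sum of squares in the numerator, and we obtain

$$
\boxed{\;\lambda_*^2=4+\inf_{x>0}\frac{x(x+u^2-4u)^2+u^2(x+u^2-4)^2}{(1+u)\,x\,(x+u^2)},\qquad u=\frac{1-3\alpha^2}{1+\alpha^2}.\;}\tag{31}
$$

Thus $\lambda_*\ge2$. Equality holds only at $\alpha^2=1/3$, where $x\to0$, and at the AdS$_2$ endpoint $\alpha=0$, where $x=3$. The latter agrees with the mass matrix of [6] for a massless axion. By comparison, the probe onset of [7] is $1/Q$, which runs from $\sqrt2$ to $2$ over this range.

**The range $1/3<\alpha^2<1$.** Here (29) applies and gives

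$$
\lambda_*^2=\frac{8\alpha^2}{1-\alpha^2}=\frac{4\beta}{Q^2}.\tag{32}
$$

Dropping the nonnegative $\psi$ terms from (30) gives $Q\,c_{BF}\ge|j|+j_a=4\beta$. Therefore $c_{BF}^2\ge4\beta\,\lambda_*^2>\lambda_*^2$.

So for $\lambda_*<c<c_{BF}$, **every sufficiently cold brane is unstable, although all the exponents of the $T=0$ throat in this sector are real**. The unstable configuration is tied to the horizon, and a BF analysis misses it.

### C. An exact threshold on a full geometry

At $\alpha=\delta=1/\sqrt3$ and $V_0=-3$, the $\cosh$ model of [7] admits the Gubser–Rocha solution [15]. With $R=r+1$ and $R_h=r_h+1$, it is

$$
b^2=r^{1/2}R^{3/2},\qquad U=b^2\Big(1-\frac{R_h^3}{R^3}\Big),\qquad f=\Big(\frac Rr\Big)^{1/2},\qquad4Q^2=3R_h^3 .
$$

This family has $\beta=1/4$, $\gamma=3/4$ and

$$
\frac U{hU_0}=\frac{R^2+RR_h+R_h^2}{R^2+R+1}.
$$

It therefore satisfies (7), after a constant rescaling of $x$ and $y$ that fixes $Q$.

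Eqs. (23) and (31) give $\limsup c_{\min}\le2$. For the lower bound, $\Phi=Q(r-r_h)/(RR_h)$, so

$$
\frac1{\mu^2}=\frac{4r\,(R^2+RR_h+R_h^2)}{3R_h\,(r-r_h)}\ge4R_h .
$$

With (16), we conclude that

$$
\boxed{\;c_{\min}(T)\ge2\sqrt{1+r_h}\ \ \text{for all }T>0,\qquad\lim_{T\to0}c_{\min}(T)=2.\;}\tag{33}
$$

This asymptotically AdS$_4$ brane has a stripe instability at some temperature if and only if $|c|>2$.

## VI. Summary and Discussion

We have reduced the stripe fluctuations of a charged dilatonic brane, graviton included, to a self-adjoint problem whose exact onset is (13). The low temperature behavior is governed by $c/(f\sqrt Y)$. When this coupling is relevant, $c_{\min}$ vanishes as the power (25). When it is irrelevant, $c_{\min}$ tends to a positive constant. This settles the two questions left open in [7], on the $T\to0$ limit and on the role of the graviton, and it accounts for the behavior of $c_{\min}$ in both numerical examples there. When the coupling is marginal, we have obtained the exact onsets (29), (31) and (33).

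The scope of these results is as follows. The low temperature statements concern families obeying (7), and we have not proved that such a family exists for every potential. For $s>0$ the coefficient $\lambda_*$ is given by the variational problem (20) rather than in closed form, and on the exceptional segment only the exponent is determined. For $s=0$, $\lambda_*$ is the exact onset of the IR region. A general UV completion may become unstable at a smaller coupling, within the bounds (16) and (28).

Our analysis is linear and concerns the parity odd sector, the only one that feels the axion term. It shows that a homogeneous scaling phase with $s>0$ and $c\ne0$ cannot persist to zero temperature. Identifying the phase that replaces it requires the nonlinear equations.
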